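# Group actions from algebraic flops, by gluing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Namanya proved that the fundamental groups of the finite and affine hyperplane arrangements of a threefold flopping contraction $X\to Y$ act on $D^b(\operatorname{coh}X)$ by twist functors. We give a short proof from the same complete local input. The derived category of $X$ is glued from those of the formal fibres and of the complement of the exceptional curves. Mutation functors are trivial on the overlap, so they glue to the identity functor. Hartogs' lemma shows that their relations survive. The proof also shows that the global action has the same kernel as the local one.

## 1. Introduction

We work over $\mathbb C$. Let $h\colon X\to Y$ be a flopping contraction of threefolds, where $X$ has Gorenstein terminal singularities. Let $p_1,\dots,p_t\in Y$ be the points over which $h$ is not an isomorphism, and let $n_k$ be the number of curves over $p_k$. Put
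$$R_k=\widehat{\mathcal O}_{Y,p_k},\qquad X_k=X\times_Y\operatorname{Spec}R_k,\qquad X^\circ=X\setminus h^{-1}\{p_1,\dots,p_t\},$$
with the natural maps $q_k\colon X_k\to X$ and $j\colon X^\circ\to X$.

Each $X_k$ determines a finite arrangement $\mathcal H_k$ and an infinite arrangement $\mathcal H_k^{\rm aff}$ in $\mathbb R^{n_k}$. Let $P_k$ and $P_k^{\rm aff}$ be the fundamental groups of their complexified complements. The product arrangements $\mathfrak H$ and $\mathfrak H^{\rm aff}$ then have groups
$$P=\pi_1\Big(\bigoplus\mathbb C^{n_k}\setminus\mathfrak H_{\mathbb C}\Big)=\prod P_k,\qquad 
P^{\rm aff}=\pi_1\Big(\bigoplus\mathbb C^{n_k}\setminus\mathfrak H^{\rm aff}_{\mathbb C}\Big)=\prod P_k^{\rm aff}.$$
There is a natural map $\iota\colon P\to P^{\rm aff}$. Mutation functors give a complete local action $\rho_k$ of $P_k^{\rm aff}$ on $D^b(\operatorname{coh}X_k)$. Section 2 recalls this action, the loops $\ell_{\alpha,i}$ around walls, and the twist functors $\mathrm{Tw}_{\alpha,i}$.

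**Theorem.** *There are homomorphisms*
$$m\colon P\to\operatorname{Auteq}D^b(\operatorname{coh}X),\qquad m^{\rm aff}\colon P^{\rm aff}\to\operatorname{Auteq}D^b(\operatorname{coh}X)$$
*with $m=m^{\rm aff}\circ\iota$. They have the following properties, where $g=(g_1,\dots,g_t)\in P^{\rm aff}$.*

**(a)** *The functors extend to the unbounded derived categories, and there*
$$j^*\,m^{\rm aff}(g)\cong j^*,\qquad q_k^*\,m^{\rm aff}(g)\cong\rho_k(g_k)\,q_k^*,\qquad m^{\rm aff}(g)\,q_{k*}\cong q_{k*}\,\rho_k(g_k).$$

**(b)** *Every loop $\ell_{\alpha,i}$ acts by the twist $\mathrm{Tw}_{\alpha,i}$. In particular, these twists are equivalences.*

**(c)** $\ker m^{\rm aff}=\prod_k\ker\rho_k$.

### Previous results

Donovan and Wemyss [DW2] constructed an action of $P$ when the curves are individually floppable, and an action of a subgroup in general. Iyama and Wemyss [IW2] constructed the affine action over a complete local base. Namanya [N, Theorems 1.1–1.3] proved the theorem for quasi-projective $X$, apart from (c). Hers is the only proof of the global statement that I know. Later work treats individual twists for more general contractions [G], and complete local actions for more general singularities [HH].

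The proof in [N, §§3–8] builds the action one generator at a time. It constructs a bimodule cone over a Zariski neighbourhood of $p_k$, and shows that the cone is perfect, one-sided tilting, and two-sided tilting. It checks relations using Fourier–Mukai kernels, skyscraper sheaves and line bundles. It then globalises using sheaves of algebras, checks the relations again, and shows that twists at different points commute.

### What is new

We globalise the whole group at once, directly from the formal fibres. Invertibility and commutation at different points are then automatic, and all relations follow from one application of Hartogs' lemma. None of the steps just listed is needed.

The action is constructed in §§3–4 from three short lemmas. Section 5 identifies its generators with Namanya's functors, and §6 proves (c). Quasi-projectivity is never used.

The only results about flops that we quote are the complete local facts in §2, which are also the input to [N]. No result of [N] is used. Formal gluing is a known technique, and we prove the case we need.

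### Conventions

For a scheme $S$, write $\mathsf D(S)$ for the unbounded derived category of complexes with quasi-coherent cohomology. For a ring $A$, write $\mathsf D(A)$ for that of right modules. Pullback and pushforward are derived.

Categories, functors and natural transformations are taken with their standard $\mathbb C$-linear enhancements as stable $\infty$-categories. Besides functorial cones, we use two formal properties of these.

**(E1)** Functors $r\colon\mathcal A\to\mathcal C$ and $s\colon\mathcal B\to\mathcal C$ have a fibre product $\mathcal A\times_{\mathcal C}\mathcal B$. Its objects are triples $(x,y,\phi\colon rx\xrightarrow{\sim}sy)$. Its Hom complexes are the homotopy fibre products of the Hom complexes, and cones are computed componentwise.

**(E2)** Colimit-preserving functors from $\mathsf D(A)$ to $\mathsf D(A')$ or $\mathsf D(S)$ are the functors $-\otimes_A^{\mathbf L}T$, for $T$ a complex of bimodules. Natural transformations between them are derived bimodule maps. This is derived Morita theory [L, Theorem 4.8.4.1].

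## 2. The complete local input

Fix $k$, and write $R=R_k$ and $n=n_k$. The ring $R$ is a normal three-dimensional isolated singularity. Its punctured spectrum $V_k$ is identified with the open subset $q_k^{-1}(X^\circ)$ of $X_k$.

Since $V_k$ is regular of dimension two, finitely generated reflexive $R$-modules are locally free on $V_k$. *Hartogs' lemma* says that $M=H^0(V_k,M)$ for every finitely generated $R$-module $M$ of depth at least two, for instance a reflexive one.

### Words

For each ordered pair of adjacent chambers of $\mathcal H_k^{\rm aff}$, take an arrow $C\to C'$. A *word* is a composable string of these arrows and their formal inverses. By Salvetti [S], $P_k^{\rm aff}$ is the quotient of the group of closed words at the base chamber $C_+$ obtained by identifying shortest positive paths with the same endpoints.

The chambers of $\mathcal H_k$ correspond to the chambers of $\mathcal H_k^{\rm aff}$ around the origin. The map $\iota$ regards a word in the former as a word in the latter.

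### Mutation

Of the following facts, (L1) is due to Van den Bergh [VdB]. Facts (L2) and (L3) are due to Iyama and Wemyss [IW1, §6], [IW2]; see [HW2, §§2–4] for a published account.

**(L1)** There is a tilting bundle $\mathcal V$ on $X_k$ such that $N=H^0(\mathcal V)$ is reflexive and $\operatorname{End}(\mathcal V)=\operatorname{End}_R(N)=:A$. The equivalence $-\otimes^{\mathbf L}_A\mathcal V\colon\mathsf D(A)\to\mathsf D(X_k)$ identifies $D^b(\operatorname{mod}A)$ with $D^b(\operatorname{coh}X_k)$.

**(L2)** Each chamber $C$ has a reflexive module $N_C$, with $N_{C_+}=N$. It has $n+1$ indecomposable summands, one for each wall, and $A_C=\operatorname{End}_R(N_C)$ has depth three over $R$.

If $C'$ lies across the wall $i$ of $C$, then $N_C=L\oplus M_i$ and $N_{C'}\cong L\oplus M_i'$. Here $M_i$ is the summand for that wall, and $M_i'$ is the kernel of a right $\operatorname{add}L$-approximation of $M_i$. That is, it is the kernel of a map $L_0\to M_i$, with $L_0\in\operatorname{add}L$, through which every map $L\to M_i$ factors. The *mutation functor*
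$$\Phi_{C\to C'}=\mathbf R\!\operatorname{Hom}_{A_C}\big(\operatorname{Hom}_R(N_C,N_{C'}),-\big)\colon\mathsf D(A_C)\to\mathsf D(A_{C'})$$
is an equivalence, and it restricts to an equivalence of the subcategories $D^b(\operatorname{mod})$.

**(L3)** For a word $w$, let $\Phi_w$ be the corresponding composite of mutation functors and their inverses. If a closed word $w$ is trivial in $P_k^{\rm aff}$, then $\Phi_w\cong\mathrm{Id}$ on $D^b(\operatorname{mod}A)$.

We identify $\mathsf D(A)$ with $\mathsf D(X_k)$ by (L1). The local action is $\rho_k(w)=\Phi_w$.

### Twists

Let $i$ be a wall between chambers $C$ and $C'$, with arrows $s\colon C\to C'$ and $s'\colon C'\to C$. Let $\alpha$ be any word from $C$ to $C_+$. (In [N] only shortest paths are used.) Set
$$\ell_{\alpha,i}=\alpha\,s's\,\alpha^{-1}.$$
Write $N_C=L\oplus M_i$ and $B=A_C$. Let $I\subset B$ be the ideal of maps that factor through $\operatorname{add}L$. The functor
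$$\Psi\colon\ \mathsf D(B/I)\longrightarrow\mathsf D(B)\xrightarrow{\ \Phi_\alpha\ }\mathsf D(X_k)\xrightarrow{\ q_{k*}\ }\mathsf D(X)$$
has a left adjoint $\Psi^L$ and a right adjoint $\Psi^R$. The twist and dual twist are
$$\mathrm{Tw}_{\alpha,i}=\operatorname{cone}(\Psi\Psi^R\to\mathrm{Id}),\qquad \mathrm{Tw}^*_{\alpha,i}=\operatorname{fib}(\mathrm{Id}\to\Psi\Psi^L),$$
where $\operatorname{fib}=\operatorname{cone}[-1]$. The first is right adjoint to the second.

These are the functors of [N, §4 and Definition 8.2]. There they are written using Van den Bergh's equivalence between $X$ and a sheaf of algebras $\mathcal A$ on $Y$. The dual twist is the tensor product with the fibre of a composite $\mathcal A\to\widehat{\mathcal A}_{p_k}\to Q$. The first arrow induces the unit $\mathrm{Id}\to q_{k*}q_k^*$. The second is $B\to B/I$, conjugated by $\Phi_\alpha$ and a Morita equivalence. So the composite induces the unit $\mathrm{Id}\to\Psi\Psi^L$.

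## 3. Gluing

Put $\widehat X=\bigsqcup X_k$ and $V=\bigsqcup V_k$. Let $q\colon\widehat X\to X$ be the natural map, which is flat and affine, and let $v\colon V\to\widehat X$ be the inclusion. Write $(-)|_V$ for any pullback to $V$.

The following is a case of formal gluing in the style of Beauville–Laszlo [BL]. General derived versions are in [B, Proposition 5.6] and [HR].

**Lemma 1.** *The functor*
$$\Delta=(q^*,j^*)\colon\ \mathsf D(X)\longrightarrow\mathsf D(\widehat X)\times_{\mathsf D(V)}\mathsf D(X^\circ)$$
*is an equivalence. An object is bounded coherent if and only if both of its components are.*

*Proof.* The map $q$ is an isomorphism over every infinitesimal neighbourhood of the exceptional fibres. A quasi-coherent sheaf supported on those fibres is the union of its subsheaves living on such neighbourhoods. The functors $q^*$ and $q_*$ are exact and preserve such unions. Checking on cohomology sheaves, we conclude:

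$(*)$ *The adjoint functors $q^*$ and $q_*$ are inverse equivalences between $\{z\in\mathsf D(X):j^*z=0\}$ and $\{x\in\mathsf D(\widehat X):x|_V=0\}$.*

Full faithfulness of $\Delta$ means that the square
$$\begin{array}{ccc}
\mathbf R\!\operatorname{Hom}(z',z)&\longrightarrow&\mathbf R\!\operatorname{Hom}(q^*z',q^*z)\\
\downarrow&&\downarrow\\
\mathbf R\!\operatorname{Hom}(j^*z',j^*z)&\longrightarrow&\mathbf R\!\operatorname{Hom}(z'|_V,z|_V)
\end{array}$$
is homotopy cartesian for all $z'$ and $z$. The fibre of $z\to j_*j^*z$ vanishes on $X^\circ$, so it suffices to treat two cases.

- If $j^*z=0$, the bottom row vanishes, and the top arrow is an isomorphism by adjunction and $(*)$.
- If $z=j_*y$, then $q^*z=v_*(y|_V)$ by flat base change. Both vertical arrows are then isomorphisms by adjunction.

For essential surjectivity, take a triple $(x,y,\phi)$. The adjoint $x\to v_*(y|_V)$ of $\phi$ and the identity of $y$ give a map $(x,y,\phi)\to\Delta(j_*y)$. Its fibre is $(x',0,0)$ with $x'|_V=0$, which is $\Delta(q_*x')$ by $(*)$. The image of a fully faithful exact functor is closed under extensions, so it contains $(x,y,\phi)$.

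The last assertion holds because $\widehat X\sqcup X^\circ\to X$ is faithfully flat and quasi-compact. ∎

### Framed equivalences

Suppose that $\mathcal C$ and $\mathcal C'$ come with functors $r$ and $r'$ to $\mathsf D(V_k)$. A *framed equivalence* is an equivalence $G\colon\mathcal C\to\mathcal C'$ together with an isomorphism $\theta\colon r'G\to r$. In other words, it is an equivalence of categories over $\mathsf D(V_k)$, so framed equivalences can be composed and inverted. Two of them are isomorphic if there is an isomorphism $u\colon G_1\to G_2$ with $\theta_2\circ r'u\simeq\theta_1$.

Equip $\mathsf D(X_k)$ with restriction to $V_k$. Let $\mathrm{Fr}_k$ be the group of isomorphism classes of its framed autoequivalences that map $D^b(\operatorname{coh}X_k)$ onto itself.

An element of $\prod\mathrm{Fr}_k$ gives an autoequivalence $(G,\theta)$ of $\mathsf D(\widehat X)=\prod\mathsf D(X_k)$ over $\mathsf D(V)=\prod\mathsf D(V_k)$. It acts on the fibre product of Lemma 1 by
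$$\widetilde G(x,y,\phi)=(Gx,\ y,\ \phi\circ\theta_x).\tag{1}$$
This is base change along $\mathsf D(X^\circ)\to\mathsf D(V)$, so it respects identities, composition and isomorphisms. By Lemma 1, $\widetilde G$ and its inverse preserve bounded coherent objects. We obtain a homomorphism
$$\prod_k\mathrm{Fr}_k\longrightarrow\operatorname{Auteq}D^b(\operatorname{coh}X),\qquad (G,\theta)\longmapsto\widetilde G.\tag{2}$$

## 4. Construction of the action

It remains to lift $\rho_k$ to $\mathrm{Fr}_k$. For each chamber $C$, let $\mathcal N_C$ be the vector bundle on $V_k$ defined by $N_C$. Equip $\mathsf D(A_C)$ with the functor
$$r_C=-\otimes^{\mathbf L}_{A_C}\mathcal N_C\colon\ \mathsf D(A_C)\to\mathsf D(V_k).$$
For the base chamber, $\mathcal N:=\mathcal N_{C_+}$ equals $\mathcal V|_{V_k}$. So under (L1) the functor $r_{C_+}$ is restriction to $V_k$.

**Lemma 2.** *Every mutation functor has a framing.*

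*Proof.* It suffices to frame the inverse of $\Phi_{C\to C'}$, which is $-\otimes^{\mathbf L}_{A_{C'}}\operatorname{Hom}_R(N_C,N_{C'})$. We use the evaluation map
$$\operatorname{Hom}_R(N_C,N_{C'})\otimes^{\mathbf L}_{A_C}\mathcal N_C\longrightarrow\mathcal N_{C'}.$$
At a point of $V_k$ with local ring $O$, this is the evaluation $\operatorname{Hom}(O^a,O^b)\otimes^{\mathbf L}_{\operatorname{End}(O^a)}O^a\to O^b$ for some $a,b>0$. It is therefore an isomorphism. ∎

**Lemma 3.** *Let $(G,\theta)$ be a framed autoequivalence of $\mathsf D(A)$. If $G(A)$ is a finitely generated projective module in degree zero, then $(G,\theta)\cong(\mathrm{Id},\mathrm{id})$.*

*Proof.* By (E2), $G=-\otimes^{\mathbf L}_AT$. By hypothesis, $T=G(A)$ is an ordinary bimodule, finitely generated and projective on the right. Again by (E2), $\theta$ is given by a left $A$-linear isomorphism of sheaves $\vartheta\colon T\otimes_A\mathcal N\to\mathcal N$.

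Hartogs' lemma gives $\operatorname{End}(\mathcal N)=A$. Consider the bimodule map
$$u\colon\ T\longrightarrow\operatorname{Hom}(\mathcal N,T\otimes_A\mathcal N)\xrightarrow{\ \vartheta\circ-\ }\operatorname{End}(\mathcal N)=A,\qquad u(\tau)=\vartheta(\tau\otimes-).$$
The first arrow is bijective for the right module $A$, hence for every finitely generated projective right module. So $u$ is an isomorphism. By construction $u\otimes1_{\mathcal N}=\vartheta$, so $u$ respects the framings. ∎

Related criteria for a composite of mutations to be the identity appear in [HW2, Theorem 1.4] and [HH, §5]. Here the framing itself supplies the isomorphism.

**Proof of existence and of (a).** By Lemma 2, the assignment $w\mapsto\Phi_w$ lifts to a homomorphism from the group of closed words at $C_+$ to $\mathrm{Fr}_k$. If $w$ is trivial in $P_k^{\rm aff}$, then $\Phi_w(A)\cong A$ by (L3). By Lemma 3, $w$ then has trivial image in $\mathrm{Fr}_k$. We thus have homomorphisms $P_k^{\rm aff}\to\mathrm{Fr}_k$ lifting $\rho_k$.

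Define $m^{\rm aff}$ to be their product followed by (2), and put $m=m^{\rm aff}\circ\iota$.

The first two isomorphisms in (a) are read off from (1). The third follows from the second, applied to $g^{-1}$, by taking right adjoints. ∎

## 5. The loops act by twists

Keep the notation used to define the twists. Write $M=N_C$, $M'=N_{C'}$ and $B'=A_{C'}$, and let $\operatorname{Hom}$ mean $\operatorname{Hom}_R$. We need one known local computation (compare [DW1, 5.10] and [N, Claim 5.1]). The proof below shortens the one in [N] by a depth count.

**Lemma 4.** *Composition of maps gives a quasi-isomorphism of $B$-bimodules*
$$\operatorname{Hom}(M',M)\otimes^{\mathbf L}_{B'}\operatorname{Hom}(M,M')\longrightarrow I.$$

*Proof.* Add the identity of $L$ to the approximation in (L2). This gives an exact sequence $0\to M_i'\to L_1\xrightarrow{a}M$, in which $a$ is a right $\operatorname{add}L$-approximation. We claim that
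$$0\to\operatorname{Hom}(M',M_i')\to\operatorname{Hom}(M',L_1)\to\operatorname{Hom}(M',M)\to0\tag{3}$$
is exact. Only surjectivity is in question.

On $V_k$, the modules $L$ and $M'$ are locally free of positive rank. Hence $a$, and then $\operatorname{Hom}(M',a)$, is surjective there. The first two terms of (3) are projective $B'$-modules, so they have depth three. The image of $\operatorname{Hom}(M',a)$ therefore has depth at least two. By Hartogs' lemma it is all of $\operatorname{Hom}(M',M)$.

Thus (3) is a projective resolution, and the derived tensor product is the two-term complex
$$\operatorname{Hom}(M,M_i')\to\operatorname{Hom}(M,L_1).$$
This map is injective. Composition identifies its cokernel with the image of $\operatorname{Hom}(M,a)$ in $B$. That image is $I$, because $a$ is an approximation. ∎

**Proof of (b).** By Lemma 4, $\Phi_{s's}^{-1}=-\otimes^{\mathbf L}_BI$. Its framing from Lemma 2 is the double evaluation $f\otimes f'\otimes x\mapsto f(f'(x))$. So the framing is induced by the inclusion $I\subset B$.

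Conjugate by the framed equivalence $\Phi_\alpha$, and take the identity on the other components of $\widehat X$. We find that $\ell_{\alpha,i}^{-1}$ acts on $\mathsf D(\widehat X)$ by a framed functor $(G,\mu|_V)$ sitting in a triangle
$$G\xrightarrow{\ \mu\ }\mathrm{Id}\longrightarrow K.$$
Here $K=\Phi_\alpha\circ(-\otimes^{\mathbf L}_BB/I)\circ\Phi_\alpha^{-1}$ on $X_k$, and $K=0$ on the other components.

By (1), the pair $(\mu,\mathrm{id})$ is a natural transformation $\widetilde G\to\mathrm{Id}$. Its cone $\widetilde K$ satisfies $j^*\widetilde K=0$ and $q^*\widetilde K=Kq^*$. By $(*)$, the unit $\widetilde K\to q_*q^*\widetilde K=q_*Kq^*$ is an isomorphism. By naturality of the unit, the map $\mathrm{Id}\to\widetilde K$ is then the composite
$$\mathrm{Id}\to q_*q^*\to q_*Kq^*=\Psi\Psi^L.$$
This is the unit of the adjunction $\Psi^L\dashv\Psi$. Hence $m^{\rm aff}(\ell_{\alpha,i}^{-1})=\widetilde G\cong\mathrm{Tw}^*_{\alpha,i}$. Taking right adjoints gives $m^{\rm aff}(\ell_{\alpha,i})\cong\mathrm{Tw}_{\alpha,i}$. ∎

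This proves [N, Theorem 1.2], with the same functors on generators. The case where $Y$ is affine and $t=1$ is [N, Theorem 1.1]. In that case we also recover [N, Theorem 1.3]: the bimodule cone is two-sided tilting because tensoring with it is an equivalence, and the commutative diagram is the last isomorphism in (a).

## 6. The kernel

**Proof of (c).** If every $\rho_k(g_k)$ is trivial, then every $g_k$ is trivial in $\mathrm{Fr}_k$ by Lemma 3. So $m^{\rm aff}(g)$ is trivial.

Conversely, suppose that $m^{\rm aff}(g)$ is trivial. Fix $k$ and put $G=\rho_k(g_k)$. A simple $A$-module $S$ defines a bounded coherent object on $X_k$ that vanishes on $V_k$. By Lemma 1, it equals $q_k^*z$ for some $z\in D^b(\operatorname{coh}X)$. By (a), $G(S)\cong S$. Therefore
$$\operatorname{Hom}(G(A),S[d])\cong\operatorname{Hom}(A,S[d])=0$$
for all simple modules $S$ and all $d\neq0$.

Since $R$ is complete, $G(A)$ has a minimal projective resolution. The vanishing above shows that this resolution is concentrated in degree zero. Lemma 3 now gives $G\cong\mathrm{Id}$. ∎

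**Corollary.** *If $X$ is smooth, then $m$ is injective.*

*Proof.* For smooth $X$, Hirano and Wemyss proved that the complete local action of $P_k$ is faithful [HW1, Theorem 1.1]. Now apply (c). ∎

This removes the hypothesis that the curves be individually floppable from [HW1, Corollary 1.2].
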